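# Nonexistence of shock-free supersonic jets for two-dimensional steady compressible Euler flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study plane steady supersonic jets of a polytropic gas, separated from a gas at rest by two contact discontinuities. In the linear theory of Prandtl such a jet repeats itself periodically. We prove that for the Euler equations every infinitely long shock-free jet is uniform. There is no restriction on the adiabatic exponent, the Mach number or the amplitude, and centered waves are allowed on the boundary. For a uniform underexpanded jet the breakdown occurs before the first cell is complete, whatever the pressure ratio. For smooth data of size $\varepsilon$ we find the exact asymptotic life span. It is of order $\varepsilon^{-2}$, except at one Mach number, where it is of order $\varepsilon^{-4}$. The proof straightens the contact discontinuities by a Lagrangian transformation and derives a convolution equation from the reflection of the characteristics. This equation is shown to have no solution.

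## 1. Introduction

Steady plane flows of an inviscid gas are governed by

$$
\begin{cases}
\partial_x(\rho u)+\partial_y(\rho v)=0,\\
\partial_x(\rho u^2+p)+\partial_y(\rho uv)=0,\\
\partial_x(\rho uv)+\partial_y(\rho v^2+p)=0,
\end{cases}\tag{1.1}
$$

with velocity $(u,v)$, pressure $p$ and density $\rho$. We consider a polytropic gas supplied by a uniform reservoir, so that

$$
p=A\rho^\gamma,\qquad \frac{q^2}{2}+\frac{c^2}{\gamma-1}=B,\qquad q=\sqrt{u^2+v^2},\quad c=\sqrt{\gamma p/\rho},\tag{1.2}
$$

with constants $A,B>0$ and $\gamma>1$. Conservation of energy then follows from (1.1). The flow is supersonic when the Mach number $M=q/c$ exceeds $1$.

This paper concerns a supersonic jet that leaves a nozzle at $x=0$ and enters a gas at rest with pressure $\bar p>0$. The jet occupies

$$
\Omega_L=\{(x,y):0<x<L,\ g_-(x)<y<g_+(x)\},\qquad g_\pm(0)=\pm1 .
$$

Its boundaries $\Gamma_\pm=\{y=g_\pm(x)\}$ are contact discontinuities of unknown position.

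The problem goes back to Prandtl [13], whose linear theory gives a periodic sequence of cells. In the classical picture, an expansion fan leaves each lip of the nozzle, is reflected as a compression wave, and focuses to a point, where the pattern starts again. Courant and Friedrichs [3] describe this pattern and the shocks that modify it, and Pack [11] computed such shocks in particular cases.

Rigorous work has dealt mainly with existence. Chen and Qu [2] solved the interaction of the two fans and, for small pressure differences, their reflection. Lai [7] constructed sonic-supersonic jets, and Pandey and Raja Sekhar [12] treated a van der Waals gas. Chen, Kukreja and Yuan [1] obtained global BV solutions when there is only one free boundary. To our knowledge, it has remained undecided whether any nonuniform plane jet, periodic or not, can stay free of shocks.

For flows between walls more is known. Huang, Kuang, Wang and Xiang [5] proved the stability of a supersonic contact discontinuity in a finite nozzle. They straightened it in Lagrangian coordinates and followed the Riemann invariants through their reflections. They also showed that irrotational flows in a straight infinite duct blow up, by extending them periodically and applying Lax's theorem [8]. Klainerman and Majda [6] treated small vibrations of a nonlinear string.

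The extension argument is not available for a jet. A boundary at constant pressure reflects compression as expansion, so the steepening gained in one crossing is lost, to leading order, in the next. This cancellation is familiar from open tubes [15]. It can be complete: for special constitutive laws, Greenberg [4] found smooth time-periodic solutions of the quasilinear wave equation. A proof of breakdown must therefore use more than genuine nonlinearity.

We start from the idea of [5], straightening both contact discontinuities and following the reflected characteristics. We combine it with Riemann's method of integration, which Ludford [10] applied to repeated reflections in a closed tube. Two exact identities result. The first says that each reflected characteristic returns to the boundary at equal intervals of arc length. In a global solution all these intervals must agree. The second identity then says that $K*\mu$ is constant on an interval, where $\mu$ is the distribution of the flow angle on the boundary and $K$ is the Riemann function on the diagonal. We exclude this by continuing $K$ to imaginary angles. There it is governed by a Klein–Gordon equation with positive mass at infinity, which forces its Laplace transform to be even. The convolution equation forces the same transform to be odd.

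Section 2 states the results. Section 3 passes to Lagrangian coordinates and constructs the Riemann function. Section 4 studies the reflections and proves the two identities. Section 5 proves the nonexistence theorems, and Section 6 computes the life span. The Appendix treats a gas column with constant pressure at both ends.

## 2. Problems and Main Results

The background solution is the uniform jet $(\bar q,0,\bar p,\bar\rho)$ in $|y|<1$, where $\bar q$ and $\bar\rho$ are determined by $\bar p$ through (1.2). We assume that its Mach number satisfies $\bar M>1$.

Write $(u,v)=q(\cos\theta,\sin\theta)$, $\beta=\sqrt{M^2-1}$ and $\lambda=\sqrt{(\gamma+1)/(\gamma-1)}$. The Prandtl–Meyer angle

$$
\omega=\lambda\arctan(\beta/\lambda)-\arctan\beta
$$

increases from $0$ at the sonic state to $\omega_{\max}=(\lambda-1)\pi/2$ at vacuum. Put

$$
\nu=\omega-\bar\omega\in J:=(-\bar\omega,\ \omega_{\max}-\bar\omega),\qquad d=\min\{\bar\omega,\ \omega_{\max}-\bar\omega\}.
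$$

The quantities $q,\rho,p,M$ are functions of $\nu$. The pressure is decreasing in $\nu$, and $p=\bar p$ exactly when $\nu=0$. We shall also need

$$
V(\nu)=\frac{(\gamma+1)M^4\,\Pi(M^2)}{16(M^2-1)^3},\qquad \Pi(X)=(3\gamma-1)X^2+4(3-2\gamma)X-16.\tag{2.1}
$$

Since $\Pi(0)<0$, $\Pi(1)<0$ and $\Pi(4)>0$, the polynomial $\Pi$ has one negative root and one root $M_*^2\in(1,4)$. For $\gamma=7/5$ one has $M_*\approx1.454$.

### 2.1. Mathematical problem and the main results

**Problem A.** Given $0<L\le\infty$, find $g_-<g_+$ and $U=(u,v,p,\rho)$ such that:

1. $U$ is locally Lipschitz in the open set $\Omega_L$ and satisfies (1.1)–(1.2).
2. For each $L'<L$, the functions $g_\pm$ are Lipschitz on $[0,L']$, and $U(\Omega_{L'})$ lies in a compact subset of $\{u>c>0\}$.
3. For almost every $x$, $U(x,y)$ has limits as $y\to g_\pm(x)$, and they satisfy $v=ug_\pm'$ and $p=\bar p$.

We call a solution a *shock-free jet of length $L$*. Continuity up to $\Gamma_\pm$ is not required, so the centered waves of the classical picture are allowed.

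**Theorem 2.1.** *Let $\gamma>1$ and $\bar M>1$. In every shock-free jet of infinite length, $U$ is a constant state with $p=\bar p$, and $\Gamma_\pm$ are parallel straight lines.*

The second result concerns the underexpanded jet. We shall see that a Mach line meeting $\Gamma_\pm$ has a unique reflected continuation.

**Theorem 2.2.** *Suppose that a shock-free jet of length $L$ takes, continuously on $\{x=0,\ |y|<1\}$, a constant value $(q_e,0,p_e,\rho_e)$ with $p_e>\bar p$. Then some Mach line issuing from a lip $(0,\pm1)$ fails to cross the jet and return to its own side within $0<x<L$. Thus the first cell cannot be completed.*

For the third result, let $\theta_0,\nu_0\in C^1([-1,1])$, not both identically zero, satisfy $\theta_0=\theta_0'=\nu_0=0$ at $y=\pm1$. Let $L_\varepsilon$ be the life span of the solution that is $C^1$ up to the boundary and has

$$
(\theta,\nu)(0,y)=\varepsilon(\theta_0,\nu_0)(y).\tag{2.2}
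$$

Let $\Theta$ be the nonconstant $1$-periodic $C^1$ function given by

$$
\Theta(\tau)=\begin{cases}(\theta_0+\nu_0)(4\tau-1),&0\le\tau\le\frac12,\\ (\theta_0-\nu_0)(3-4\tau),&\frac12\le\tau\le1.\end{cases}
$$

Set

$$
(j,\kappa)=\begin{cases}(1,\,-V(0)/4),&\bar M\ne M_*,\\ (2,\,-V''(0)/192),&\bar M=M_*,\end{cases}
\qquad
H(\tau)=\kappa\int_0^1\big(\Theta(\tau)-\Theta(\sigma)\big)^{2j}d\sigma .
$$

**Theorem 2.3.** *One has $\kappa\neq0$ and $b:=\max H'>0$. The gradient of the solution with data (2.2) blows up at $x=L_\varepsilon$ for small $\varepsilon$, and*

$$
\lim_{\varepsilon\to0}\varepsilon^{2j}L_\varepsilon=\frac{4\sqrt{\bar M^2-1}}{b}.
$$

**Remark 2.1.** Theorems 2.1 and 2.2 say that the flow must leave the class of Problem A. It either loses Lipschitz regularity in the interior or reaches the limit of the region $u>c>0$. We do not construct the flow beyond that point, and we make no claim about rotational or round jets.

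## 3. Mathematical Formulation and the Riemann Function

### 3.1. The problem in Lagrangian coordinates

Let $U$ be a shock-free jet. Subtracting the gradient of Bernoulli's law from the momentum equations gives $\partial_xv-\partial_yu=0$. Hence there are functions $\varphi,\eta$, vanishing at $(0,-1)$, with

$$
d\varphi=u\,dx+v\,dy,\qquad d\eta=\rho u\,dy-\rho v\,dx .
$$

They are $C^1$ in $\Omega_L$ and Lipschitz up to the boundary of each $\Omega_{L'}$. By condition 3, $\eta=0$ on $\Gamma_-$ and $\eta$ equals a constant $m>0$ on $\Gamma_+$. On both boundaries, $d\varphi$ is $\bar q$ times the element of arc length.

Since $\partial_y\eta=\rho u>0$, the Lagrangian map $(x,y)\mapsto(x,\eta)$ of [5] takes $\Omega_L$ onto $(0,L)\times(0,m)$. Along a streamline, $d\varphi/dx=q^2/u\ge q$, and $q$ is bounded below by the critical speed. So $(\varphi,\eta)$ are also global coordinates. If $L=\infty$, their range contains a half-strip, whose bounded parts correspond to bounded $x$.

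### 3.2. Riemann invariants

Let $\partial_l=q\partial_\varphi$ and $\partial_n=\rho q\partial_\eta$ be the derivatives along and across the flow. Since $d\nu=\beta\,dq/q$, irrotationality and conservation of mass read $\partial_n\nu=\beta\partial_l\theta$ and $\partial_n\theta=\beta\partial_l\nu$. With $r=\theta-\nu$, $s=\theta+\nu$ and $a=\beta/\rho$, we obtain

$$
r_\eta+a(\nu)r_\varphi=0,\qquad s_\eta-a(\nu)s_\varphi=0,\qquad \nu=\frac{s-r}{2}.\tag{3.1}
$$

We have $\rho=\mathrm{const}\cdot(\lambda^2+\beta^2)^{-1/(\gamma-1)}$ and $d\nu/d\beta=2\beta^2/\big(M^2(2+(\gamma-1)M^2)\big)$. Differentiation gives

$$
\frac{a'}{a}=\frac{(\gamma+1)M^4}{2\beta^3}>0,\qquad \frac{(\sqrt a)''}{\sqrt a}=V.\tag{3.2}
$$

After a shift in $\varphi$, an infinitely long jet solves the following problem.

**Problem B.** Find locally Lipschitz $r,s$ in $\Sigma=(0,\infty)\times(0,m)$ satisfying (3.1) and the following two conditions.

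1. On bounded subsets of $\Sigma$, the functions $r,s$ are bounded and $\nu$ stays in a compact subset of $J$.
2. At almost every point of $\eta=0$ and $\eta=m$, $\nu$ tends to $0$ along some sequence of interior points.

**Theorem 3.1.** *For every solution of Problem B there are constants $z,\varphi_1$ such that $r=s=z$ for $\varphi>\varphi_1$.*

**Remark 3.1.** Theorem 3.1 implies Theorem 2.1. Indeed, since $u>c$, both $x$ and $\varphi$ increase along Mach lines. By Lemma 4.1 below, the two Mach lines through any point of $\Omega_\infty$ continue by reflection into $\varphi>\varphi_1$, keeping their values of $r$ and $s$. Hence $r=s=z$ everywhere. Problem B itself does not involve the condition $u>c$.

### 3.3. The Riemann function

**Lemma 3.1.** *$V$ extends holomorphically to the strip $\operatorname{Re}\nu\in J$ and is bounded on closed substrips. Moreover, $V(it)\to-1/(\gamma^2-1)$ as $t\to\pm\infty$.*

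*Proof.* Put $\beta=\lambda\tan\zeta$. Then $\omega=\lambda\zeta-\sigma(\zeta)$, where $\sigma(\zeta)=\arctan(\lambda\tan\zeta)$. The tangent maps the strip $0<\operatorname{Re}\zeta<\pi/2$ onto the right half-plane, so $\sigma$ is holomorphic in this strip and $0<\operatorname{Re}\sigma<\pi/2$. It is bounded on closed substrips, because $\lambda\tan\zeta\to\pm i\lambda\ne\pm i$ as $\operatorname{Im}\zeta\to\pm\infty$.

Let $\delta\le\operatorname{Re}\omega\le\omega_{\max}-\delta$ with $\delta>0$. The function $\lambda\zeta-\sigma(\zeta)-\omega$ has negative real part for $\operatorname{Re}\zeta\le\delta/\lambda$, and positive real part for $\operatorname{Re}\zeta\ge\pi/2-\delta/\lambda$. Between these lines its imaginary part has the sign of $\operatorname{Im}\zeta$ when $|\operatorname{Im}\zeta|$ is large. By the argument principle it has exactly one zero $\zeta(\omega)$. This zero is simple, hence holomorphic in $\omega$, and $\zeta=\omega/\lambda+O(1)$.

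It follows that $\beta$ is bounded and bounded away from $0$, and that $\beta^2\to-\lambda^2$ as $|\operatorname{Im}\omega|\to\infty$. By (2.1), $V$ is a rational function of $\beta^2$ with poles only at $0$ and $\infty$. Its value at $\beta^2=-\lambda^2$ is $-1/(\gamma^2-1)$. ∎

Define the Riemann function $R$ and the kernel $K$ by

$$
4R_{rs}+V\Big(\frac{s-r}{2}\Big)R=0,\qquad R(r,0)=R(0,s)=1,\qquad K(w)=R(w,w).\tag{3.3}
$$

**Lemma 3.2.** *$R$ is holomorphic where $N:=\max\{|\operatorname{Re}r|,|\operatorname{Re}s|,|\operatorname{Re}(s-r)|\}<2d$. For each $d'<d$ there is $C$ such that $|R|\le e^{C\sqrt{|rs|}}$ on $\{N\le2d'\}$. The kernel $K$ is even and holomorphic in $|\operatorname{Re}w|<2d$, and*

$$
K(w)=1+\kappa w^{2j}+O(w^{2j+2}),\qquad\kappa\ne0.\tag{3.4}
$$

*Proof.* The set $\{N\le2d'\}$ is invariant under $(r,s)\mapsto(t_1r,t_2s)$ for $t_1,t_2\in[0,1]$. Put $R=\sum R_n$, where $R_0=1$ and

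$$
R_{n+1}(r,s)=-\frac{rs}{4}\int_0^1\!\!\int_0^1V\Big(\frac{t_2s-t_1r}{2}\Big)R_n(t_1r,t_2s)\,dt_1dt_2 .
$$

If $|V|\le C^2$ on $|\operatorname{Re}\nu|\le d'$, induction gives $|R_n|\le(C^2|rs|/4)^n/(n!)^2$. This proves holomorphy and the bound. Also $R(r,s)=R(-s,-r)$, so $K$ is even. The terms $R_1$ and $R_2$ give

$$
K(w)=1-\frac{V(0)}4w^2+\frac{3V(0)^2-V''(0)}{192}w^4+O(w^6).
$$

It remains to check that $V''(0)\ne0$ when $\bar M=M_*$. Write $X=M^2$ and $V=h(X)\Pi(X)$. Then $dX/d\nu=e(X):=X(2+(\gamma-1)X)/\sqrt{X-1}$. Let $X_2<0$ be the other root of $\Pi$. At $X=M_*^2$,

$$
\frac{V''}{e^2h\,\Pi'}=\frac{2h'}{h}+\frac{e'}{e}+\frac{\Pi''}{\Pi'}
=\frac5X-\frac{13}{2(X-1)}+\frac{\gamma-1}{2+(\gamma-1)X}+\frac2{X-X_2}<\frac8X-\frac{13}{2(X-1)}.
$$

The last expression is negative because $1<X<4$. ∎

## 4. Reflection of the Characteristics in Problem B

An *$r$-line* is a solution of $d\varphi/d\eta=a$, and an *$s$-line* is a solution of $d\varphi/d\eta=-a$. "Downstream" refers to increasing $\varphi$, so $r$-lines rise and $s$-lines descend. Since the solution is locally Lipschitz, distinct lines of one family do not meet in the open strip. Moreover, $r$ is constant on $r$-lines and $s$ is constant on $s$-lines. We call this constant the *value* of the line.

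If $X,Y$ are locally Lipschitz and $X_\eta=Y_\varphi$ between two $C^1$ curves $\varphi=\chi_1(\eta)\le\chi_2(\eta)$, then

$$
\frac{d}{d\eta}\int_{\chi_1}^{\chi_2}X\,d\varphi=(Y+\chi_2'X)\big|_{\chi_2}-(Y+\chi_1'X)\big|_{\chi_1}.\tag{4.1}
$$

Lemma 4.1 and Proposition 4.1 below are local statements, and they apply to jets of finite length as well.

### 4.1. Reflection at a contact discontinuity

**Lemma 4.1.** *For each point $P$ of the lower boundary there are numbers $\theta^-(P)\ge\theta^+(P)$ with the following properties.*

*(a) For each $z\in[\theta^+,\theta^-]$, exactly one $r$-line with value $z$ leaves $P$, and exactly one $s$-line with value $z$ arrives at $P$. No other lines meet $P$. In both families the values decrease in the downstream order.*

*(b) At $P$, $s\to\theta^+$ along each of these $r$-lines, and $r\to\theta^-$ along each of these $s$-lines.*

*(c) For all but countably many $P$, $\theta^-=\theta^+=:\theta(P)$, and both $r$ and $s$ tend to $\theta(P)$ at $P$.*

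*On the upper boundary the same holds with $r$ and $s$ exchanged, with $\theta^-\le\theta^+$, and with increasing values.*

*Proof.* Label the lines near $P$ by their intersection $(t,h)$ with a line $\eta=h$, where $h>0$ is small. Put $F(t)=r(t,h)$ and $G(t)=s(t,h)$. Since $a$ is bounded near $P$, the endpoint of a line on $\eta=0$ is a continuous nondecreasing function of its label, and lies within $Ch$ of it. The labels of the $r$-lines and $s$-lines meeting $P$ therefore form nonempty compact intervals $[t_1,t_2]$ and $[t_1',t_2']$.

For all but countably many $P$, both intervals are points. Then the labels of the lines through nearby interior points converge, so $r$ and $s$ have limits at $P$. By the boundary condition, these limits agree at almost every such point. Approaching an arbitrary $P$ by these points from the left and from the right, we find

$$
F(t_1)=G(t_1')=:\theta^-,\qquad F(t_2)=G(t_2')=:\theta^+ .
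$$

This proves (c).

Let a point tend to $P$ along an $r$-line. The $s$-line through it ends strictly to the right of $P$, at a point tending to $P$. Its label thus tends to $t_2'$, so $s\to\theta^+$. The other half of (b) is proved in the same way.

By (b), the $r$-line with label $t$ has slope $a\big((\theta^+-F(t))/2\big)$ at $P$. These slopes are nondecreasing in $t$, and $a'>0$. So $F$ is nonincreasing on $[t_1,t_2]$. Likewise the $s$-lines have slopes $-a\big((G(t)-\theta^-)/2\big)$, and $G$ is nonincreasing on $[t_1',t_2']$.

Suppose that $F$ is constant on a nontrivial subinterval. In the wedge between the corresponding $r$-lines, $r$ is constant, and (3.1) gives $(a^{-1/2})_\eta=(-a^{1/2})_\varphi$. By (4.1), the integral of $a^{-1/2}$ across the wedge is independent of $\eta$. It tends to $0$ as $\eta\to0$, which is a contradiction. For $G$ we use $(a^{-1/2})_\eta=(a^{1/2})_\varphi$ instead. This proves (a).

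The symmetry $(\eta,r,s)\mapsto(m-\eta,-s,-r)$ gives the statement on the upper boundary. ∎

Thus a line arriving at the boundary has a unique continuation with the same value. Continuation is a bijection between arriving and leaving lines, and it preserves their order. We call the resulting broken lines *rays*. On bounded sets $a$ is bounded below, so a ray has finitely many reflections there.

### 4.2. The range of the Riemann invariants

**Lemma 4.2.** *In Problem B, every line followed downstream reaches the opposite boundary.*

*Proof.* By symmetry it suffices to consider an $r$-line $\mathcal C$. Suppose that it remains in $\Sigma$ for all $\varphi\ge\varphi_1$. Consider the points of $\{\varphi=\varphi_1\}$ whose $r$-lines reach $\eta=m$. They form a nonempty upper interval. Let $P_*$ be its lower end, $\mathcal C_*$ the $r$-line through $P_*$, and $z_*$ its value.

The line $\mathcal C_*$ does not reach $\eta=m$. If it did, an $r$-line arriving further downstream would stay above $\mathcal C$ when traced back, and would cross $\varphi=\varphi_1$ below $P_*$.

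Every $r$-line above $\mathcal C_*$ ends at a finite value of $\varphi$. So the $r$-lines through the points above $\mathcal C_*$ with large $\varphi$ cross $\varphi=\varphi_1$ close to $P_*$. Hence $r\to z_*$ uniformly on and above $\mathcal C_*$ as $\varphi\to\infty$. By Lemma 4.1, the values of the $s$-lines leaving $\eta=m$ also tend to $z_*$.

Choose $\varphi_2$ so large that $a\le2a(0)$ on all $s$-lines leaving $\eta=m$ at $\varphi\ge\varphi_2$, as long as they remain on or above $\mathcal C_*$. Such a line must meet $\mathcal C_*$. Every later point of $\mathcal C_*$ then lies on one of these lines. So $a\le2a(0)$ on this part of $\mathcal C_*$, and $\mathcal C_*$ reaches $\eta=m$. This is a contradiction. ∎

Fix a ray with successive complete $r$-lines $\mathcal C_0,\mathcal C_1,\dots$. Let $\Sigma_0$ be the part of $\Sigma$ downstream of $\mathcal C_0$. Let $I$ be the set of values of the $r$-lines from $\mathcal C_0$ to $\mathcal C_1$. It is a compact interval, since $r$ is continuous on $\eta=m/2$.

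**Lemma 4.3.** *In $\Sigma_0$, both $r$ and $s$ take their values in $I$. Moreover, $|I|<2d$.*

*Proof.* An $r$-line in $\Sigma_0$ lies between some $\mathcal C_n$ and $\mathcal C_{n+1}$. Traced back through $2n$ reflections, it lies between $\mathcal C_0$ and $\mathcal C_1$. An $s$-line through a point of $\Sigma_0$ continues as such an $r$-line. This proves the first assertion.

Let $z,z'\in I$. Take an $r$-line $\mathcal C$ with value $z$ downstream of $\mathcal C_1$, running from $P$ to $Q$. Let $\mathcal S^-$ and $\mathcal S^+$ be the $s$-lines that precede and follow it on its ray. Since reflection preserves order, a ray with value $z'$ has an $s$-line $\mathcal S$ between $\mathcal S^-$ and $\mathcal S^+$, possibly equal to one of them.

If $\mathcal S$ crosses $\mathcal C$, then $(z'-z)/2$ is a value of $\nu$. Otherwise $\mathcal S$ ends at $P$ or starts at $Q$. By Lemma 4.1(a), $z'$ then lies between $z$ and $\theta^+(P)$, or between $z$ and $\theta^-(Q)$. By Lemma 4.1(b), $(\theta^+(P)-z)/2$ and $(\theta^-(Q)-z)/2$ are limits of $\nu$ along $\mathcal C$, so they belong to $J$.

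Since $J$ is an interval containing $0$, we get $(z'-z)/2\in J$ in every case. Taking for $z,z'$ the ends of $I$, in both orders, gives $|I|<2d$. ∎

### 4.3. Two identities

From now on, $\theta(\varphi)$ denotes the trace of the flow angle on $\eta=0$, and $\ell=2a(0)m$.

**Proposition 4.1.** *Suppose that, in the region enclosed by the lines below, $r$ and $s$ take values in a compact interval $I$ with $|I|<2d$.*

*(a) Two lines of the same family and the same value, both crossing the strip, cut segments of equal length from $\eta=0$ and $\eta=m$.*

*(b) If a ray with value $z$ leaves $\eta=0$ at $\varphi_0$ and next returns at $\varphi_1$, then*

$$
\int_{\varphi_0}^{\varphi_1}K\big(\theta(\varphi)-z\big)\,d\varphi=\ell.\tag{4.2}
$$

*Proof.* Let $\Psi(r,s)$ be a smooth solution of $4\Psi_{rs}+V\Psi=0$ on $I\times I$, and put $X=\Psi/\sqrt a$. By (3.2),

$$
(aX_r)_s+(aX_s)_r=\tfrac12\sqrt a\,(4\Psi_{rs}+V\Psi)=0 .
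$$

So there is $Y(r,s)$ with $Y_r=-aX_r$ and $Y_s=aX_s$. By (3.1), $X_\eta=Y_\varphi$ along the solution. Furthermore,

$$
(Y+aX)_s=2\sqrt a\,\Psi_s,\qquad (Y-aX)_r=-2\sqrt a\,\Psi_r.\tag{4.3}
$$

We first prove (b). Take $\Psi=R(r-z,s-z)$ and normalize $Y(z,z)=0$. By (4.3), $Y+aX=\sqrt{a(0)}$ when $r=z$, and $Y-aX=-\sqrt{a(0)}$ when $s=z$. Apply (4.1), with $\chi_1$ the $r$-line and $\chi_2$ the $s$-line of the ray. The right side equals $-2\sqrt{a(0)}$.

The integral in (4.1) tends to $0$ as $\eta\to m$. By Lemma 4.1(c) and dominated convergence, it tends to $a(0)^{-1/2}\int_{\varphi_0}^{\varphi_1}K(\theta-z)\,d\varphi$ as $\eta\to0$. This gives (4.2).

For (a), let $z$ be the common value. Choose a smooth function $f$ on $I$ such that

$$
K(w-z)+\int_z^wK(w-y)f(y)\,dy=1\qquad(w\in I).
$$

This is possible because $K(0)=1$, so that differentiation yields a Volterra equation of the second kind. For two $r$-lines, take

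$$
\Psi(r,s)=R(r-z,s-z)+\int_z^rR(r-y,s-y)f(y)\,dy .
$$

Since $R_s(0,\cdot)=0$, this function solves $4\Psi_{rs}+V\Psi=0$. It equals $1$ on $r=z$ and on $r=s$. By (4.3), $Y+aX$ is the same constant on both lines, so the integral in (4.1) is independent of $\eta$. On both boundaries $X=a(0)^{-1/2}$, and (a) follows. For two $s$-lines, replace the upper limit $r$ by $s$. ∎

Apply (a) to two consecutive $r$-lines of a ray, and then to the two $s$-lines that follow them. We find that the successive points of the ray on $\eta=0$ satisfy

$$
\varphi_n=\varphi_0+nD,\tag{4.4}
$$

where $D>0$ depends only on the ray.

## 5. Nonexistence of Shock-Free Jets

### 5.1. The convolution equation

**Proposition 5.1.** *Let $I$ be a compact interval with $0<|I|<2d$, and let $\mu$ be a nonzero finite positive measure on $I$. Then $z\mapsto\int K(z-y)\,d\mu(y)$ is not constant on $I$.*

*Proof.* Suppose that it equals a constant $c_0$. After a translation, $0\in I$. By analytic continuation,

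$$
\int K(it-y)\,d\mu(y)=c_0\qquad(t\in\mathbb R).\tag{5.1}
$$

By Lemma 3.2, the Laplace transform

$$
\mathscr L(k)=\int_0^\infty K(it)e^{-kt}\,dt
$$

exists for large real $k$. It does not vanish identically, since $k\mathscr L(k)\to1$ as $k\to\infty$.

*Step 1. $\mathscr L$ extends to an odd meromorphic function on $\mathbb C$.* For $y\in I$ and large $k$, Cauchy's theorem and the bound of Lemma 3.2 give

$$
\int_0^\infty K(it-y)e^{-kt}\,dt=e^{iky}\Big(\mathscr L(k)-\int_0^{iy}K(i\tau)e^{-k\tau}\,d\tau\Big).
$$

Introduce the entire functions

$$
\hat\mu(k)=\int e^{iky}\,d\mu(y),\qquad E(k)=\int e^{iky}\int_0^{iy}K(i\tau)e^{-k\tau}\,d\tau\,d\mu(y).
$$

Since $\hat\mu(0)>0$, the quotient $\Lambda(k)=(c_0/k+E(k))/\hat\mu(k)$ is meromorphic on $\mathbb C$. Integrating the identity above against $\mu$ and using (5.1), we get $\Lambda(k)=\mathscr L(k)$ for large $k$.

Now repeat the computation for large negative $k$, integrating from $0$ to $-\infty$. The same $c_0/k$ and the same $E$ appear. Since $K$ is even,

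$$
\Lambda(k)=\int_0^{-\infty}K(it)e^{-kt}\,dt=-\mathscr L(-k).
$$

Hence $\Lambda$ is odd.

*Step 2. $\Lambda$ is even.* Put $W(\xi)=-V(i\xi)$ for $\xi\in\mathbb R$. By Lemma 3.1, $W$ is continuous and tends to $m_0^2:=1/(\gamma^2-1)>0$ as $|\xi|\to\infty$. Define

$$
\mathcal E(t,\xi)=\tfrac12R\big(i(t-\xi),\,i(t+\xi)\big)\,\mathbf 1_{\{t>|\xi|\}} .
$$

Differentiating in the variables $t\pm\xi$ and using (3.3), we obtain

$$
(\partial_t^2-\partial_\xi^2+W)\mathcal E=\delta_{(0,0)},\qquad|\mathcal E|\le e^{Ct}.
$$

For large $k$, the function $G_k(\xi)=\int_0^\infty\mathcal E(t,\xi)e^{-kt}\,dt$ is continuous and decays exponentially. It satisfies

$$
(-\partial_\xi^2+W+k^2)G_k=\delta_0,\qquad G_k(0)=\tfrac12\mathscr L(k).
$$

In particular, $G_k\in H^1(\mathbb R)$.

For $\zeta\notin(-\infty,-m_0^2]$, the operator $-\partial_\xi^2+m_0^2+\zeta$ is invertible from $H^1$ to $H^{-1}$. Multiplication by $W-m_0^2$ is compact between these spaces. The sum of the two is invertible for large positive $\zeta$. The analytic Fredholm theorem [14, Theorem VI.14] states that, for a holomorphic family $T(\zeta)$ of compact operators on a connected open set, $(1-T(\zeta))^{-1}$ is meromorphic if it exists at one point. Therefore

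$$
g(\zeta)=\big((-\partial_\xi^2+W+\zeta)^{-1}\delta_0\big)(0)
$$

is meromorphic on $\mathbb C\setminus(-\infty,-m_0^2]$.

We have shown that $\Lambda(k)=2g(k^2)$ for large real $k$. Both sides are meromorphic on $\mathbb C\setminus\{iy:y\in\mathbb R,\ |y|\ge m_0\}$. This set is connected, because $m_0>0$. So the two sides agree on it, and $\Lambda$ is even.

The two steps give $\Lambda\equiv0$, which contradicts $\mathscr L\not\equiv0$. ∎

### 5.2. Proof of Theorem 3.1

By Lemma 4.3, Proposition 4.1 applies throughout $\Sigma_0$. Let $\varphi_0+nD$ be the foot of $\mathcal C_n$. Any other ray in $\Sigma_0$ has an $r$-line between $\mathcal C_0$ and $\mathcal C_1$. By (4.4), the feet of its $r$-lines are of the form $\varphi_0'+nD'$. Since order is preserved,

$$
\varphi_0+nD\le\varphi_0'+nD'\le\varphi_0+(n+1)D\qquad\text{for all }n\ge0.
$$

Thus $D'=D$, and $\theta(\varphi+D)=\theta(\varphi)$ for almost every $\varphi>\varphi_0$.

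Let $\mu$ be the image under $\theta$ of Lebesgue measure on $(\varphi_0,\varphi_0+D)$. Every $z\in I$ is the value of a ray. Hence (4.2) and periodicity give

$$
\int K(z-y)\,d\mu(y)=\ell\qquad(z\in I).
$$

By Proposition 5.1, $I$ is a single point. By Lemma 4.3, $r$ and $s$ equal this constant in $\Sigma_0$. This proves Theorem 3.1, and with it Theorem 2.1. ∎

### 5.3. Proof of Theorem 2.2

The exit is the segment $\varphi=0$. On it $\nu=-\delta$ for some $\delta>0$, so $r=\delta$ and $s=-\delta$.

*Step 1. The fans.* Near the lower lip, every $s$-line comes from the exit, so $s=-\delta$ there. Label the $r$-lines near the lip as in Lemma 4.1. In downstream order, they start on the open exit, at the lip, or on $\eta=0$. Since their slopes are bounded above and below, the first and third kinds have nonempty open sets of labels. So the second kind fills a compact interval $[t_1,t_2]$.

Lines of the first kind have value $\delta$. Those of the third kind near the lip have value $-\delta$, by reflection. Thus $F(t_1)=\delta$ and $F(t_2)=-\delta$. The slope and wedge arguments of Lemma 4.1 show that $F$ is strictly decreasing on $[t_1,t_2]$.

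Therefore the lower lip emits one $r$-line for each value in $I=[-\delta,\delta]$, with values decreasing downstream. In the same way, the upper lip emits one $s$-line for each value in $I$, with values increasing downstream. Tracing rays upstream shows that $r,s\in I$ in the whole jet.

*Step 2. The return points.* Suppose that all these rays return to their own side within $0<x<L$. The $r$-line with value $-\delta$ from the lower lip crosses the $s$-line with value $\delta$ from the upper lip. Hence both $\delta$ and $-\delta$ belong to $J$, that is, $|I|<2d$.

Let the ray with value $z$ from the lower lip meet $\eta=m$ at $\varphi=Q(z)$, and return to $\eta=0$ at $\varphi=P(z)$. Let the ray with value $z$ from the upper lip meet $\eta=0$ at $\widetilde Q(z)$, and return to $\eta=m$ at $\widetilde P(z)$. Proposition 4.1(a), applied to their two $r$-lines and to their two $s$-lines, gives

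$$
\widetilde Q=\widetilde P-Q,\qquad Q=P-\widetilde Q .
$$

Hence $P=\widetilde P$. Since order is preserved, $P$ is nonincreasing and $\widetilde P$ is nondecreasing. So $P$ is a constant $P_0>0$. Now (4.2) gives

$$
\int_0^{P_0}K\big(\theta(\varphi)-z\big)\,d\varphi=\ell\qquad(z\in I),
$$

which contradicts Proposition 5.1. ∎

## 6. The Life Span for Small Data

*Proof of Theorem 2.3.* By Lemma 3.2, $\kappa\ne0$. The function $H/\kappa$ is a strictly convex polynomial of the nonconstant function $\Theta$. So $H$ is periodic and nonconstant, and $b>0$.

*Step 1. Local theory.* In the coordinates $(x,\eta)$, the invariants $r$ and $s$ are transported with the speeds $\pm\rho c/\cos(\theta\pm\arcsin M^{-1})$, and $r=s$ on $\eta=0$ and $\eta=m$. Our assumptions at $y=\pm1$ give the compatibility conditions of orders zero and one. For such a strictly hyperbolic problem with noncharacteristic boundaries, compatible $C^1$ data with values in a fixed compact set of states determine a unique $C^1$ solution, on an interval whose length depends only on their $C^1$ norm [9]. Along rays we see that $r,s=O(\varepsilon)$. Hence, if $L_\varepsilon$ is finite, the gradient is unbounded as $x\to L_\varepsilon$.

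By (3.1), the quantities $w=\sqrt a\,r_\varphi$ and $w=\sqrt a\,s_\varphi$ satisfy Lax's equation [8]

$$
\frac{dw}{d\eta}=\frac{a'}{2\sqrt a}\,w^2\tag{6.1}
$$

along their respective lines. They agree on the boundaries. Since $0\le\eta\le m$, a bound $|w|\le C_0\varepsilon$ at the start of a line gives $|w|\le2C_0\varepsilon$ along it, once $\varepsilon$ is small in terms of $C_0$. So on any fixed interval of $x$, the solution exists for small $\varepsilon$ and has gradient $O(\varepsilon)$.

On such an interval the characteristic speeds are constant up to $O(\varepsilon)$ in $C^1$. The map sending a boundary point to the starting point of its ray is therefore piecewise $C^1$, and it agrees with that of the linearized problem up to $O(\varepsilon)$, together with its derivative. Since $\ell=4\bar\beta\bar q+O(\varepsilon)$, this gives

$$
\theta(\varphi)=\varepsilon\,\Theta(\varphi/\ell)+o(\varepsilon)\qquad\text{in }C^1([0,4\ell]).\tag{6.2}
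$$

*Step 2. The spacing of the rays.* For $0\le\varphi\le2\ell$, let $D(\varphi)$ be the spacing (4.4) of the ray leaving $(\varphi,0)$. It is a $C^1$ function, and $D=\ell+O(\varepsilon)$. Differentiate (4.2) with $z=\theta(\varphi)$, and use $\theta(\varphi+D)=\theta(\varphi)$. We obtain

$$
D'(\varphi)=-\theta'(\varphi)\int_\varphi^{\varphi+D}K'\big(\theta(\varphi)-\theta(\varphi')\big)\,d\varphi' .
$$

By (3.4) and (6.2), uniformly in $\varphi$,

$$
D'(\varphi)=-\varepsilon^{2j}\big(H'(\varphi/\ell)+o(1)\big).\tag{6.3}
$$

As long as the solution exists, the $n$-th return of this ray is at $\varphi+nD(\varphi)$. On $\Gamma_-$ we have $d\varphi=\bar q\,dx/\cos\theta$, so each return advances $x$ by $4\bar\beta+O(\varepsilon)$.

*Step 3. Upper bound.* The map $\varphi\mapsto\varphi+nD(\varphi)$ preserves order. So $1+nD'\ge0$ whenever all these rays return $n$ times. By (6.3), this forces $n\le(1+o(1))/(b\varepsilon^{2j})$. Hence

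$$
\limsup_{\varepsilon\to0}\varepsilon^{2j}L_\varepsilon\le4\bar\beta/b .
$$

*Step 4. Lower bound.* Suppose that $\varepsilon^{2j}L_\varepsilon\le(1-\delta)4\bar\beta/b$ along a sequence $\varepsilon\to0$, for some $\delta\in(0,1)$. Every point of $\Gamma_-$ with $x<L_\varepsilon$ has the form $\varphi+nD(\varphi)$, with $0\le\varphi\le2\ell$ and $n\le(1-\delta+o(1))/(b\varepsilon^{2j})$. By (6.3), $1+nD'\ge\delta/2$. Thus

$$
\big|\theta'\big(\varphi+nD(\varphi)\big)\big|=\frac{|\theta'(\varphi)|}{1+nD'(\varphi)}\le\frac{C\varepsilon}{\delta}.
$$

Every ray, traced upstream from any point, reaches $\Gamma_-$ or the exit after at most one reflection. By (6.1), the gradient is bounded by $C\varepsilon/\delta$ throughout $x<L_\varepsilon$. This contradicts Step 1 and completes the proof. ∎

## Appendix A. A Gas Column with Constant Pressure at Both Ends

The method also applies to unsteady isentropic flow in the mass coordinate $\eta$:

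$$
v_t-u_\eta=0,\qquad u_t+p(v)_\eta=0,\qquad p(v)=Av^{-\gamma},\qquad t>0,\quad0<\eta<m.\tag{A.1}
$$

Here $v$ denotes the specific volume.

**Theorem A.1.** *Let $\gamma>1$. Let $(u,v)$ be a locally Lipschitz solution of (A.1), with $u$, $v$ and $1/v$ bounded on bounded sets. If $p(v)$ has the trace $\bar p>0$ at both ends for almost every $t>0$, then $u$ and $v$ are constant.*

*Proof.* Let $p(\bar v)=\bar p$, and put

$$
\varphi=t,\qquad\theta=u,\qquad\nu=\int_{\bar v}^v\sqrt{-p'},\qquad a=1/\sqrt{-p'} .
$$

We obtain Problem B with $J=(-\infty,d)$, where $d=\int_{\bar v}^\infty\sqrt{-p'}$. With $l=(\gamma+1)/(2(\gamma-1))$,

$$
a=\mathrm{const}\cdot(d-\nu)^{-2l},\qquad V=\frac{l(l+1)}{(d-\nu)^2}.
$$

Section 4 and the construction of $R$ use only that $a'>0$ and that $V$ is holomorphic and bounded on closed substrips of $|\operatorname{Re}\nu|<d$. They therefore apply here. It remains to prove Proposition 5.1 for this kernel.

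The solution of (3.3) is now Riemann's classical hypergeometric function (see [3]),

$$
R={}_2F_1\Big(-l,\,l+1;\,1;\,\frac{rs}{4d(d-\nu)}\Big),\qquad K(w)={}_2F_1\Big(-l,\,l+1;\,1;\,\frac{w^2}{4d^2}\Big).
$$

As $t\to+\infty$, uniformly for $y\in I$,

$$
K(it-y)\sim\frac{\Gamma(2l+1)}{\Gamma(l+1)^2}\Big(\frac{t}{2d}\Big)^{2l}.
$$

Since $l>0$, the left side of (5.1) is unbounded, so (5.1) is impossible. The proof in Section 5.2 now shows that the solution is constant for large $t$. Following rays forward, as in Remark 3.1, shows that it is constant for all $t>0$. ∎
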